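\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\def\mg{{\mathfrak g}}
\def\mk{{\mathfrak k}}
\def\fp{{\mathfrak p}}
\def\ma{{\mathfrak a}}
\def\mm{{\mathfrak m}}
\def\mn{{\mathfrak n}}
\def\mb{{\mathfrak b}}
\def\mq{{\mathfrak q}}
\def\gl{{\mathcal L}}
\def\CC{{\mathbb C}}
\def\ep{\varepsilon}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\tr{\operatorname{tr}}
\def\proof{\noindent{\it Proof.} }
\def\qed{\hfill$\square$\medskip}

\newtheorem{thr}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Classical $R$-matrices and integrable deformations of tops for all
symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small The tops of Reyman and Semenov-Tian-Shansky are considered for an
arbitrary real semisimple Lie algebra. Each of them has a two-parameter
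deformation whose $R$-matrix comes from the Iwasawa decomposition. Tsiganov's
deformation of the $so(p,q)$ tops is extended by a second parameter, and
Liouville integrability is proved for both families. Among the real forms of
complex simple Lie algebras, deformations which are linear in the potential, as
Tsiganov's is, exist only for $so(p,q)$, $su(p,q)$ and $sp(p,q)$.}

\section{Introduction}

A splitting of a loop algebra into two subalgebras defines a classical
$R$-matrix. If one of the subalgebras is deformed, so are the corresponding
integrable systems \cite{rs,gs}. We apply this principle to the tops associated
with Riemannian symmetric pairs.

Let $G$ be a connected noncompact linear semisimple group and $K$ a maximal
compact subgroup. Let $\sigma$ be the Cartan involution, and let
\[
\mg=\mk\dot+\fp,\qquad \mg=\mk\dot+\ma\dot+\mn
\]
be the Cartan and Iwasawa decompositions. By $\mm$ we denote the centralizer of
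$\ma$ in $\mk$, and by $(\,,)$ a positive multiple of the Killing form. For
$l\in\mk$ we put $|l|^2=-(l,l)$.

The twisted loop algebra $\gl$ consists of the series $X=\sum X_i\lambda^i$,
with $X_{2i}\in\mk$ and $X_{2i+1}\in\fp$, which converge near a circle
$|\lambda|=\rho$. It carries the invariant pairing
$\langle X,Y\rangle=\sum(X_i,Y_{-i})$. Let $\gl_-$ and $\gl_+$ be the subalgebras
of series with $i\leq0$ and $i>0$. A subalgebra $W$ is called factorizing if
$\gl=\gl_-\dot+W$. Its projectors define the $R$-matrix
\begin{equation}\label{R}
R=P_--P_W .
\end{equation}
The choice $W=\gl_+$ gives the tops of Reyman and Semenov-Tian-Shansky \cite{rs}
on $T^*K$, with the Lax matrix $\lambda v+l+\lambda^{-1}s$. Here $l$ is the
momentum, $v=\Ad_ka$, and $a,s\in\ma$ are constant.

For $\mg=so(p,q)$ Tsiganov \cite{ts}, following \cite{st,kst}, replaced this
matrix by
\begin{equation}\label{Ly}
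L_y=(1-\lambda^{-1}y)^{-1}\Bigl(\lambda v+l-\tfrac12(yv+vy)+\lambda^{-1}s\Bigr),
\qquad y=cJs,
\end{equation}
where $J={\rm diag}(1_p,-1_q)$. He found its $r$-matrix and proved that its
spectral invariants are in involution. The factorizing subalgebra behind
(\ref{Ly}) was given by Golubchik and Sokolov \cite[\S5.2]{gs}. Both
constructions use the associative product of matrices. How they fit into the
theory of $R$-matrices on general twisted loop algebras is asked at the end of
\cite{ts}.

Our purpose is to remove the restriction to $so(p,q)$, to add a parameter, and
to pass from involutivity to complete integrability. Let $\theta$ be the operator
on $\mg$ equal to $1$ on $\mn$, to $-1$ on $\sigma\mn$ and to $0$ on $\ma+\mm$,
and put $\ell=\Ad_k^{-1}l$. We obtain the following results.
\begin{itemize}
\item For every $\mg$, the exceptional algebras included, the Hamiltonian
\begin{equation}\label{H}
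H=\tfrac12(1+\ep^2\delta^2)\,|l|^2-\bigl(\Ad_k(a+\delta\,\theta\ell),\
s+\ep\,\theta l\bigr)
\end{equation}
has a Lax matrix with a constant $R$-matrix (Theorem \ref{t1}).
\item The matrix (\ref{Ly}) is the member $\delta=0$ of a two-parameter family
(Theorem \ref{t2}).
\item Both families are Liouville integrable (Theorem \ref{t3}). This covers
(\ref{H}) for all $a,s$ when $\ep\delta\neq0,\pm1$, and Tsiganov's system for all
$p,q$ and generic $a,s$.
\item The linear dependence on $s$ in (\ref{Ly}) is possible only for the real,
complex and quaternionic Grassmannians (Theorem \ref{t4}).
\end{itemize}

Several ingredients are known. For $\delta=0$ the integrals of (\ref{H}) are
pulled back from the commutative family on $\mg^*$ that goes back to Reyman and
Bolsinov \cite{rey,bol}. For $\ep\delta\neq0$ the Lax matrix is a reduction of a
two-site twisted Gaudin model \cite{skr,vy}, and its involutivity can also be
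obtained in that way. Splitting a double pole is a familiar way to deform
$\sigma$-models \cite{vic}. Our proof of completeness adapts Ginzburg's proof of
the theorem of Laumon and Faltings on the global nilpotent cone \cite{gin}.

\section{Tops on a semisimple Lie algebra}

We describe points of $T^*K$ by pairs $(k,l)\in K\times\mk$, with the Liouville
form $(l,dk\,k^{-1})$. Thus $l$ and $\ell$ are the momenta in the rest frame and
in the body frame. The sign of the bracket is chosen so that momentum maps of
left actions are Poisson. The spectral invariants of a Lax matrix $L$ are the
linear combinations of the functions $f(L(\lambda))$, where $f$ is an invariant
polynomial on $\mg$ and $\lambda$ is real. All our Lax matrices are analytic in
$\lambda$ and take values in a fixed finite-dimensional space of functions on
$T^*K$. So one may equally use the Laurent coefficients of $f(L(\lambda))$.

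\subsection{Quadratic Hamiltonians}

We need the following form of the Adler--Kostant--Symes theorem \cite{rs}.

\begin{prop}\label{aks}
Let $W$ be a factorizing subalgebra and $\chi$ a character of $W$. Suppose that
$L:T^*K\to\gl$ satisfies
\begin{align}
\langle L,X\rangle&=\chi(X),&&X\in W,\label{c1}\\
\{\langle L,X\rangle,\langle L,Y\rangle\}&=\langle L,[X,Y]\rangle,&&X,Y\in\gl_-.
\label{c2}
\end{align}
Then for all $X,Y\in\gl$
\begin{equation}\label{Rbr}
\{\langle L,X\rangle,\langle L,Y\rangle\}
=\tfrac12\langle L,[RX,Y]+[X,RY]\rangle .
\end{equation}
The spectral invariants are in involution and generate Lax equations.
\end{prop}

\proof Both sides of (\ref{Rbr}) equal $\langle L,[P_-X,P_-Y]\rangle$, because
$\langle L,P_WX\rangle$ is constant and $\chi([W,W])=0$. The gradient $M\in\gl$
of a Laurent coefficient $I$ of $f(L)$ commutes with $L$. Hence (\ref{Rbr}) gives
$\{L,I\}=[L,P_WM]$, and this flow preserves all spectral invariants. \qed

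For $X\in\fp$ write
\begin{equation}\label{hat}
\widehat X=P_W(\lambda X)=\lambda X+\varphi X+\lambda^{-1}\psi X+\dots,
\qquad \varphi:\fp\to\mk,\quad\psi:\fp\to\fp,
\end{equation}
and suppose that $\chi(\widehat X)=(s,X)$. If
$L=\lambda v+l+\lambda^{-1}L_1+\dots$ with $v=\Ad_ka$, then (\ref{c1}) gives
$(L_1,X)=(s,X)-(l,\varphi X)-(v,\psi X)$. For $f$ homogeneous of degree $n$, the
coefficient of $\lambda^{n-2}$ in $-f(L)$ is therefore
\begin{equation}\label{Hf}
H_f=-\tfrac12\,d^2f_a(\ell,\ell)-(\Ad_kb,s)+(l,\varphi\Ad_kb)+(v,\psi\Ad_kb),
\end{equation}
where $b$ is the $\fp$-component of $\nabla f(a)$. For $W=\gl_+$ we have
$\varphi=\psi=0$, and (\ref{Hf}) are the tops of \cite{rs}. In general $\varphi$
determines the term linear in the momenta. Conjugation of $W$ by
$\exp(\lambda^{-1}\ad z)$, $z\in\fp$, merely shifts $l$ by $[z,v]$, and it
replaces $\varphi$ by $\varphi+\ad z$. We call $\varphi=\ad z$ trivial.

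\subsection{Integrable deformations}

The operator $\theta$ is skew-symmetric and interchanges $\mk$ and $\fp$. The map
$l\mapsto l+\theta l$ is an isomorphism of $\mk$ onto
$\mm+\mn=(\ma+\mn)^\perp$, and $X+\theta X\in\ma+\mn$ for $X\in\fp$. From now on
\[
v=\Ad_k(a+\delta\,\theta\ell),\qquad w=s+\ep\,\theta l,\qquad
a,s\in\ma,\quad \ep,\delta\in\mathbb R .
\]

For $\delta\neq0$ the map
\begin{equation}\label{Y}
Y=l+\delta^{-1}v=\Ad_k(\delta^{-1}a+\ell+\theta\ell)
\end{equation}
from $T^*K$ to $\mg\simeq\mg^*$ is Poisson. To see this, reduce $T^*G$ by the
right action of $\exp(\ma+\mn)$ at the character $(\delta^{-1}a,\cdot)$. In the
left trivialization the level set is $G\times(\delta^{-1}a+\mm+\mn)$. Each orbit
contains exactly one point $(k,\delta^{-1}a+\ell+\theta\ell)$ with $k\in K$, and
on these points the Liouville form is $(\ell,k^{-1}dk)$. So the reduced space is
$T^*K$, and (\ref{Y}) is the momentum map of the left action of $G$.

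The evaluation $X\mapsto X(1/\delta)$ is a homomorphism $\gl_-\to\mg$ when
$\rho|\delta|<1$. Hence (\ref{c2}) holds as soon as
\begin{equation}\label{ev}
\langle L,X\rangle=\bigl(Y,X(1/\delta)\bigr),\qquad X\in\gl_- .
\end{equation}

For $0<|\ep|<\rho$ we introduce the subalgebra
\begin{equation}\label{We}
W_\ep=\Bigl\{X=\sum_{i\geq0}X_i\lambda^i\in\gl\ :\ X(\ep)\in\ma+\mn\Bigr\}.
\end{equation}
It is factorizing by the Iwasawa decomposition. Indeed,
$P_WX=X_+-\pi X_+(\ep)$, where $X_+$ is the $\gl_+$-part of $X$ and $\pi$ is the
projection onto $\mk$ along $\ma+\mn$. Since $\pi=-\theta$ on $\fp$, the kernel of
$P_W$ is
\begin{equation}\label{r}
r(\lambda,\mu)=\frac{\lambda^2C_\mk+\lambda\mu\,C_\fp}{\mu^2-\lambda^2}
-\frac{\ep^2C_\mk-\ep\mu\,(\theta\otimes1)C_\fp}{\mu^2-\ep^2},
\end{equation}
where $C_\mk$ and $C_\fp$ are the Casimir tensors of $\mk$ and $\fp$.

\begin{thr}\label{t1}
For every $\mg$ and all $a,s,\ep,\delta$ the spectral invariants of
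\begin{equation}\label{L1}
L(\lambda)=\frac{l+\lambda v}{1-\delta^2\lambda^2}
+\frac{\ep^2l+\lambda w}{\lambda^2-\ep^2}
\end{equation}
are in involution on $T^*K$. For $0<|\ep|<\rho<1/|\delta|$ this matrix satisfies
(\ref{Rbr}) with the $R$-matrix of $W_\ep$.
\end{thr}

\proof Let $0<|\ep|<\rho<1/|\delta|$ and $\delta\neq0$. The second term of
(\ref{L1}) contains only negative powers of $\lambda$ on the circle, so it is
orthogonal to $\gl_-$. The first term is
$\sum_{j\geq0}(\delta\lambda)^{2j}(l+\lambda v)$, which gives (\ref{ev}).

Let $X\in W_\ep$. Since $L(0)=0$, the form $(L,X)\,d\lambda/\lambda$ has no poles
inside the circle except $\pm\ep$, and its two residues there are equal. Hence
\[
\langle L,X\rangle=\bigl(l+\theta l+\ep^{-1}s,\ X(\ep)\bigr)
=\ep^{-1}\bigl(s,X(\ep)\bigr).
\]
This is a character of $W_\ep$, because $s\perp\mn$. So Proposition \ref{aks}
applies, and the case $\delta=0$ follows by continuity. The brackets
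$\{f(L(\lambda)),f'(L(\mu))\}$ are rational in $\ep,\delta$, so they vanish for
all values of the parameters. \qed

Let $K_0=\exp\mm$. It commutes with $\theta$, $a$ and $s$. Right translations by
$K_0$ preserve $l$ and $v$, and left translations conjugate $L$. So the spectral
invariants commute with the momenta $l_\mm$ and $\ell_\mm$ of $K_0\times K_0$.

\begin{cor}
Up to a constant and a multiple of $|l_\mm|^2+|\ell_\mm|^2$, the Hamiltonian
(\ref{H}) is a spectral invariant of (\ref{L1}). Its kinetic part is positive
definite if $\ep\delta\neq\pm1$.
\end{cor}

\proof Put $\kappa=\ep\delta$. Multiplying (\ref{L1}) by
$\lambda^{-2}(1-\delta^2\lambda^2)(\lambda^2-\ep^2)$ we get
\begin{equation}\label{Lam}
\Lambda=\lambda(v-\delta^2w)+(1-\kappa^2)\,l+\lambda^{-1}(w-\ep^2v).
\end{equation}
We have $(v,v)=(a,a)+\delta^2(|l|^2-|\ell_\mm|^2)$ and
$(w,w)=(s,s)+\ep^2(|l|^2-|l_\mm|^2)$. Therefore the constant term of
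$(\Lambda,\Lambda)$ is
\[
-2(1+\kappa^2)H+2\kappa^2\bigl(|l_\mm|^2+|\ell_\mm|^2\bigr)
-2\ep^2(a,a)-2\delta^2(s,s).
\]
The kinetic part of $H$ is at least $\frac12(1-|\kappa|)^2|l|^2$. \qed

For $W_\ep$ we have $\widehat X=\lambda X+\ep\theta X$. So at $\delta=0$ all the
Hamiltonians (\ref{Hf}) of the top acquire the single term
$-\ep(\Ad_kb,\theta l)$. If $\theta=\ad z$ on $\fp$, then $z\in\ma$ and
$\alpha(z)=1$ for every positive restricted root $\alpha$. Hence for simple $\mg$
this term is nontrivial unless $\mg\simeq so(n,1)$.

\subsection{A second parameter for the $so(p,q)$ tops}\label{s23}

Let $\mg=so(p,q)$, $p\geq q\geq1$, $p+q\geq3$, and $(X,Y)=\frac12\tr XY$. Then
$\sigma X=JXJ$, and $\ma$ consists of the matrices
\[
s=\begin{pmatrix}0&F\\F^T&0\end{pmatrix},\qquad F_{ij}=F_j\delta_{ij}.
\]
For real $c$ the matrix $y=cJs$ is skew-symmetric, with eigenvalues $\pm icF_j$
and, if $p>q$, zero. Take $\rho>\|y\|$ and put, as in \cite{gs},
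\[
u(\lambda)=(1-\lambda^{-1}y)^{1/2},\qquad W_y=u\,\gl_+u .
\]
We recall why $W_y$ is factorizing. Since $Jy^TJ=y$ and $JyJ=-y$, the map
$X\mapsto uXu$ is a bijection of $\gl$ which preserves $\gl_-$. Moreover,
\[
[uXu,uYu]=u\bigl([X,Y]-\lambda^{-1}(XyY-YyX)\bigr)u,
\]
and the middle factor lies in $\gl_+$ if $X$ and $Y$ do. The functional
$\chi(uXu)=(s,X_1)$ is a character of $W_y$. Indeed, $J$ commutes with $sX_1$ and
$sY_1$, so $\tr(sX_1yY_1)=c\tr(JsX_1sY_1)$ is symmetric in $X_1,Y_1$.

Define $\tilde l\in\mk$ and $\tilde v\in\fp$ by
\[
\tilde l+\delta^{-1}\tilde v=u(1/\delta)\,(l+\delta^{-1}v)\,u(1/\delta).
\]
The block diagonal part of $u(1/\delta)=(1-\delta y)^{1/2}$ is even in $\delta$,
and the off-diagonal part is odd. So the linear map
$(l,v)\mapsto(\tilde l,\tilde v)$ is analytic in $\delta\in\mathbb R$. At
$\delta=0$ it gives $\tilde l=l-\frac12(yv+vy)$ and $\tilde v=v$. It is invertible
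for every $\delta$.

\begin{thr}\label{t2}
For all $a,s,c,\delta$ the spectral invariants of
\begin{equation}\label{L2}
L(\lambda)=u(\lambda)^{-1}\left(\frac{\tilde l+\lambda\tilde v}
{1-\delta^2\lambda^2}+\frac s\lambda\right)u(\lambda)^{-1}
\end{equation}
are in involution on $T^*SO(p)\times T^*SO(q)$. For $\rho|\delta|<1$ this matrix
satisfies (\ref{Rbr}) with the $R$-matrix of $W_y$. At $\delta=0$ the matrix
$u^{-1}Lu$ is Tsiganov's matrix (\ref{Ly}).
\end{thr}

\proof Let $0<\rho|\delta|<1$. The number $\langle L,uXu\rangle$ is the pairing of
$X$ with the middle factor of (\ref{L2}). For $X\in\gl_+$ it equals $(s,X_1)$,
which is (\ref{c1}). For $X\in\gl_-$ it equals
\[
\bigl(\tilde l+\delta^{-1}\tilde v,\ X(1/\delta)\bigr)
=\bigl(Y,(uXu)(1/\delta)\bigr),
\]
which is (\ref{ev}). So Proposition \ref{aks} applies. Involutivity extends to
all real $\delta$ by analyticity. The last assertion follows by substitution. \qed

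Here $K_0=SO(p-q)$ commutes with $y$, so the spectral invariants again commute
with $l_\mm$ and $\ell_\mm$. For $W_y$ we find
\begin{equation}\label{phiy}
\varphi X=-\tfrac12(yX+Xy)=-\tfrac c2\,J[s,X].
\end{equation}
If $q\geq2$, $c\neq0$ and $F_1\neq F_2$, this does not differ from $\ep\theta$ by
a trivial term, so the two families are distinct. Indeed, both maps vanish on
$\ma$, so the trivial term would be $\ad z$ with $z\in\ma$. But $\theta$ and
$\ad z$ preserve every space $\mg_\alpha+\mg_{-\alpha}$, whereas (\ref{phiy}) maps
the $\fp$-part of this space for $\alpha=e_1-e_2$ onto the $\mk$-part for
$\alpha=e_1+e_2$.

\section{Liouville integrability}

Put $d=\frac12(\dim\mm-\operatorname{rank}\mm)$.

\begin{thr}\label{t3}
Let $L$ be one of the following matrices:
\begin{itemize}
\item[(a)] the matrix (\ref{L1}), with $\ep\neq0$, $\ep\delta\neq\pm1$ and any
$s\in\ma$;
\item[(b)] the matrix (\ref{L2}), with $c\neq0$ and with $|F_1|,\dots,|F_q|$
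nonzero and distinct.
\end{itemize}
If $\delta\neq0$, let $a\in\ma$ be arbitrary. If $\delta=0$, let $a$ lie outside
a certain proper algebraic subset of $\ma$. Then $\dim K-2d$ spectral invariants,
together with $2d$ polynomials in $l_\mm$ and $\ell_\mm$, form a set of $\dim K$
functions in involution which are independent on a dense open subset of $T^*K$.
They are polynomial in the momenta and commute with all spectral invariants.
\end{thr}

We begin with a version of the residue argument of \cite{gin}. An element $X$ of
the nilradical of a parabolic subalgebra $\mq\subset\mg_\CC$ is a covector on the
variety of conjugates of $\mq$, by the rule
$\langle X,\xi\cdot\mq\rangle=(X,\xi)$ for $\xi\in\mg_\CC$.

\begin{prop}\label{iso}
Let $S$ be an irreducible complex algebraic variety and $C$ a compact connected
Riemann surface. Let $\Omega_z$ be a meromorphic $\mg_\CC$-valued $1$-form on $C$
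which depends algebraically on $z\in S$, has nilpotent values, and has at most
simple poles at fixed points $x_1,\dots,x_N$. Suppose that the residue $X_i(z)$
at $x_i$ lies in the nilradical of a Borel subalgebra $\mb_i(z)$ depending
algebraically on $z$. Then $\sum_i\langle X_i,d\mb_i\rangle=0$ on a dense open
subset of $S$.
\end{prop}

\proof We may assume that $S$ is smooth and $\Omega\neq0$. There are finitely many
nilpotent orbits, so on a dense open subset of $S\times C$ the values of $\Omega$
lie in one of them. Taking the Jacobson--Morozov parabolic subalgebra of the
value, we obtain a rational map $\mq$ from $S\times C$ to a flag variety. It is
regular outside a closed set of codimension at least two, and the projection of
this set to $S$ is a proper closed subset. After removing that subset, $\mq$ is
regular. By continuity all values and residues of $\Omega$ lie in the nilradical
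of $\mq$ at the corresponding point.

For a tangent vector $\dot z$ to $S$, the expression
$\langle\Omega_z,\dot\mq\rangle$ is a scalar $1$-form on $C$ with at most simple
poles at the $x_i$. By the residue theorem
$\sum_i\langle X_i,\dot\mq(z,x_i)\rangle=0$.

By the Bruhat decomposition we can shrink $S$ so that each pair
$(\mq(z,x_i),\mb_i(z))$ stays in one $G_\CC$-orbit. The velocity of this pair is
then generated by a single $\xi_i\in\mg_\CC$. Hence
$\langle X_i,\dot\mq(z,x_i)\rangle=(X_i,\xi_i)=\langle X_i,\dot\mb_i\rangle$. \qed

\noindent{\it Proof of Theorem \ref{t3}.} Let $L^0$ be obtained from $L$ by
deleting the explicit $s$. In case (a) this means $w=\ep\theta l$. In case (b) we
drop $s/\lambda$ and keep $y$. Then $L^0$ is linear in $(l,v)$, and for fixed $k$
it is linear in $(l,a)$. We complexify $k$, $l$ and $a$. In Steps 1--3 we assume
$\delta\neq0$.

\smallskip
{\it Step 1. The poles of $\Omega=L^0d\lambda/\lambda$.} We claim that on a
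suitable $C$ all poles are simple and of two kinds. At a pole of the first kind
the residue is $-\frac12\tau(Y)$, with $Y$ from (\ref{Y}) and $\tau$ a constant
automorphism of $\mg_\CC$. At a pole of the second kind it is a nonzero multiple
of $\tau(l+\theta l)$ or of $l_\mm$.

In case (a) take $C=\mathbb P^1$. There is no pole at $0$ or $\infty$. The
residues at $1/\delta$, $-1/\delta$, $\ep$ and $-\ep$ are $-\frac12Y$,
$-\frac12\sigma Y$, $\frac12(l+\theta l)$ and $\frac12\sigma(l+\theta l)$.

In case (b) the nonzero eigenvalues $y_j$ of $y$ are simple, and
\[
u^{-1}=\Pi_0+\sum_j(1-y_j/\lambda)^{-1/2}\,\Pi_j,
\]
where $\Pi_0$ and $\Pi_j$ are the spectral projectors of $y$. Let $C$ be the
Riemann surface of these square roots. Each $\Pi_j$ with $j\neq0$ has rank one
and is self-adjoint with respect to $J$, so $\Pi_jX\Pi_j=0$ for $X\in\mg_\CC$.
Therefore $L^0=O((\lambda-y_j)^{-1/2})$, and $\Omega$ is regular over $y_j$. It is
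also regular over $\infty$. Over $\lambda=0$ we have $u^{-1}\to\Pi_0$, and the
residue is $2\Pi_0\tilde l\,\Pi_0=2\Pi_0Y\Pi_0=2l_\mm$. Over $1/\delta$ and
$-1/\delta$ the residues are $-\frac12hYh^{-1}$ and $-\frac12h(\sigma Y)h^{-1}$.
Here $h=\Pi_0+\sum\pm\Pi_j$ is a constant $J$-orthogonal matrix which depends on
the sheet. The claim follows.

\smallskip
{\it Step 2. The nilpotent set.} Choose a Borel subalgebra $\mb_0$ of $\mm_\CC$.
It has codimension $d$, and $\mb=\ma_\CC+\mb_0+\mn_\CC$ is a Borel subalgebra of
$\mg_\CC$. Let $\Sigma\subset T^*K_\CC\times\ma_\CC$ be defined by the $2d$
equations $l_\mm,\ell_\mm\in\mb_0$. Let $\mathcal N\subset\Sigma$ be the common
zero set of all $f(L^0(\lambda))$ with $f$ homogeneous of positive degree.

On $\mathcal N$ the values of $\Omega$ are nilpotent, and so are its residues. The
element $\Ad_k^{-1}Y=\delta^{-1}a+\ell+\theta\ell$ of $\mb$ is nilpotent, so it
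lies in the nilradical of $\mb$. In particular $a=0$, and
$\mathcal N\subset T^*K_\CC$. In the same way $l+\theta l$ in case (a), and
$l_\mm$ in case (b), lie in the nilradical of $\mb$.

Apply Proposition \ref{iso} to an irreducible component of $\mathcal N$. At the
poles of the first kind take $\mb_i=\tau\Ad_k\mb$. At the poles of the second
kind take the constant subalgebra $\tau\mb$ or $\mb$, which contributes nothing.
Every pole of the first kind contributes
\[
-\tfrac12(Y,dk\,k^{-1})=-\tfrac12(l,dk\,k^{-1}).
\]
So the Liouville form vanishes on a dense open subset of the component. Thus
$\mathcal N$ is isotropic, and $\dim\mathcal N\leq\dim K$.

\smallskip
{\it Step 3. Counting the invariants.} The set $\mathcal N$ is the zero fibre of a
map on $\Sigma$ given by finitely many of the functions $f(L^0(\lambda))$. An
irreducible component of $\Sigma$ has dimension at least $2\dim K+\dim\ma-2d$. It
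is closed and invariant under scaling of $(l,a)$, so it meets $\mathcal N$. By the
theorem on the dimension of fibres, at least
\begin{equation}\label{count}
\dim K-2d+\dim\ma
\end{equation}
of these functions are algebraically independent on $T^*K_\CC\times\ma_\CC$. The
same argument applied to $\Sigma\cap\{a=0\}$ gives $\dim K-2d$ functions
$f(L^0(\lambda))|_{a=0}$ which are algebraically independent on $T^*K_\CC$.

For any fixed $a$ and $s$, the latter functions are the terms of highest degree
in $l$ of the corresponding $f(L(\lambda))$. Polynomials with algebraically
independent leading terms are algebraically independent. Since $T^*K$ is
connected and Zariski dense in $T^*K_\CC$, we obtain $\dim K-2d$ spectral
invariants which are independent on a dense open subset of $T^*K$.

\smallskip
{\it Step 4. The case $\delta=0$.} Regard $L^0$ as a linear function of
$(l,v)\in\mk\oplus\fp$. Up to a scalar factor and an invertible linear change of
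$(l,v)$, it does not depend on $\delta$. In case (b) the change is
$(l,v)\mapsto(\tilde l,\tilde v)$. In case (a) the matrix (\ref{Lam}) with $s=0$
is
\[
\lambda v'+l'+\lambda^{-1}(\ep\theta l'-\ep^2v'),\qquad
l'=(1-\ep^2\delta^2)\,l,\quad v'=v-\ep\delta^2\theta l .
\]
So, by Step 3, the number of independent polynomials $f(L^0(\lambda))$ on
$\mk\oplus\fp$ is at least (\ref{count}) for $\delta=0$ as well. They are the
leading terms of the polynomials $f(L(\lambda))$ in $(l,v)$, which are therefore
independent too. The map $(k,l,a)\mapsto(l,\Ad_ka)$ is onto $\mk\oplus\fp$, so
their pull-backs to $T^*K\times\ma$ are independent. Fixing $a$ lowers the rank of
the Jacobian by at most $\dim\ma$. Hence $\dim K-2d$ of them are independent on
$T^*K$ for all $a$ outside a proper algebraic subset.

\smallskip
{\it Step 5. The symmetry group.} By the theorem of Mishchenko and Fomenko
\cite{mf}, there are $d$ commuting polynomials on the compact Lie algebra $\mm$
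which are independent on a generic adjoint orbit. Evaluate them at $l_\mm$ and at
$\ell_\mm$. The resulting $2d$ functions commute with each other and with the
spectral invariants. At a generic point they are independent along the orbit of
$K_0\times K_0$, on which the spectral invariants are constant. Altogether we have
$\dim K$ independent functions in involution. \qed

\begin{cor}
For every $\mg$, all $a,s\in\ma$ and $\ep\delta\neq0,\pm1$, the Hamiltonian
(\ref{H}) is Liouville integrable. For $a=s=0$ it defines an integrable geodesic
flow on $K$.
\end{cor}

\section{Deformations linear in the potential}

The map (\ref{phiy}) is linear in $s$ and $K$-equivariant. The map $\ep\theta$ is
not linear in $s$, since it depends only on the choice of a Weyl chamber. We now
show that this difference cannot be avoided.

Call a $K$-equivariant bilinear map $\Phi:\fp\times\fp\to\mk$ {\it admissible} if
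for every $s\in\fp$ there is a factorizing subalgebra $W_s$ with
$\varphi=\Phi(s,\cdot)$ in (\ref{hat}). The radius $\rho$ may depend on $s$, and
nothing is assumed about the other terms of (\ref{hat}). Call $\Phi$ {\it trivial}
if $\Phi(s,X)=[Ts,X]$ for a linear operator $T$ on $\fp$. Adding a trivial
equivariant map preserves admissibility.

\begin{thr}\label{t4}
Let $\mg$ be a noncompact real form of a complex simple Lie algebra. A nontrivial
admissible $\Phi$ exists if and only if $\mg$ is isomorphic to one of
\[
so(p,q)\ \ (p\geq3,\ q\geq2),\qquad su(p,q)\ \ (p\geq2,\ q\geq1),\qquad
sp(p,q)\ \ (p,q\geq1).
\]
In these cases $W_s$ can be chosen to have a character with
$\chi(\widehat X)=(s,X)$.
\end{thr}

\proof {\it Existence.} The construction of $W_y$ and $\chi$ in Section \ref{s23}
works for any $s\in\fp$. It applies to $u(p,q)$ and $sp(p,q)$ with Hermitian
conjugation in place of transposition and $\operatorname{Re}\tr$ in place of
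$\tr$.

To pass to $su(p,q)$, let $W'\subset W_y$ be the subalgebra of elements whose
trace does not depend on $\lambda$. The trace of an element of $W_y$ has the form
$\tr X(1-\lambda^{-1}y)$ with $X\in\gl_+$, so it contains no negative powers of
$\lambda$. If a traceless loop is split into its parts in $\gl_-$ and $W_y$, both
parts therefore have constant trace. It follows that the projection to $su(p,q)$
maps $W'$ isomorphically onto a factorizing subalgebra. The character $\chi$
descends to it.

Take $c=1$ in (\ref{phiy}). Modulo a trivial map, $\Phi(s,X)$ is the lower
diagonal block of $[s,X]$, projected to $\mg$ in the unitary case. For the listed
$p,q$ this map is not zero, and it has no component in the ideal $so(p)$, $su(p)$
or $sp(p)$ of $\mk$. This ideal annihilates no nonzero vector of $\fp$. So
$[z,\cdot]$ has a nonzero component in it for every $z\neq0$, and $\Phi$ is
nontrivial.

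\smallskip
{\it A necessary condition.} Let $W$ be factorizing. For $\xi\in\mk$ write
$P_W(\lambda^2\xi)=\lambda^2\xi+\eta\xi+O(\lambda^{-1})$. The element
$[\widehat X,\widehat Y]$ of $W$ is determined by its positive part
$\lambda^2[X,Y]+\lambda([\varphi X,Y]+[X,\varphi Y])$. Comparing constant terms
we get
\begin{equation}\label{obs}
Q(X,Y)=\eta[X,Y]-[\psi X,Y]-[X,\psi Y],
\end{equation}
where
\[
Q(X,Y)=[\varphi X,\varphi Y]-\varphi\bigl([\varphi X,Y]+[X,\varphi Y]\bigr).
\]
Solvability of (\ref{obs}) in $\eta$ and $\psi$ is a system of quadratic equations
on $\varphi$. If it holds on a real vector space of maps $\varphi$, it holds on
the complexification of that space.

\smallskip
{\it The possible maps $\Phi$.} By Cartan's list \cite[Appendix C]{kn}, any $\mg$
not named in the theorem belongs to one of three classes:
\begin{enumerate}
\item $\mk$ is simple or one-dimensional;
\item $\mk=\mk'\oplus\mathbb R$, and $\mg$ is $sp(2n,\mathbb R)$ with $n\geq3$,
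$so^*(2n)$ with $n\geq5$, $E_{6(-14)}$ or $E_{7(-25)}$;
\item $\mk=\mk'\oplus su(2)$, and $\mg$ is $G_{2(2)}$, $F_{4(4)}$, $E_{6(2)}$,
$E_{7(-5)}$ or $E_{8(-24)}$.
\end{enumerate}
Here $\mk'$ is simple. If $\mk$ has no centre, $\fp_\CC$ is irreducible. Otherwise
$\fp_\CC=\fp_+\oplus\fp_-$, where a central element $Z$ acts on the irreducible
modules $\fp_\pm$ as $\pm1$. In all these cases the highest weight of an
irreducible summand restricts on each simple ideal of $\mk$ to a multiple of one
fundamental weight.

For an irreducible module $V$ of a simple Lie algebra $\mathfrak h$, the
multiplicity of $V$ in $\mathfrak h\otimes V$ is the number of simple roots not
orthogonal to the highest weight \cite{prv}. Here this number is one. So the
component of $\Phi$ in a simple ideal of $\mk$ is a multiple of the corresponding
component of $[s,X]$. If $\mk$ has a centre, there is one such multiple on
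$\fp_+\times\fp_-$ and its conjugate on $\fp_-\times\fp_+$.

Thus $\Phi$ is trivial if $\mk$ is simple. It is also trivial for
$sl(2,\mathbb R)$, where every linear map $\fp\to\mk$ is of the form $[z,\cdot]$.
In classes 2 and 3 we subtract a trivial map and assume that $\Phi$ has no
$\mk'$-component. Suppose that $\Phi\neq0$. Fix a Cartan subalgebra
$\mathfrak t\subset\mk_\CC$ of $\mg_\CC$, and normalize the form so that long
roots have square length $2$. Let $e_\alpha$ be root vectors, with
$[e_\alpha,e_{-\alpha}]=h_\alpha$ the coroots.

\smallskip
{\it Class 2.} Since the real module $\fp$ is irreducible, the maps
$\Phi(s,\cdot)$ exhaust all linear maps from $\fp$ to the centre. Hence
(\ref{obs}) is solvable for $\varphi X=g(X)Z$ with any linear form $g$ on
$\fp_\CC$. For $X\in\fp_+$ and $Y\in\fp_-$ we find $Q(X,Y)=2g(X)g(Y)Z$.

The real rank is at least two, so $\fp_+$ has two orthogonal long roots
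$\beta,\gamma$. Take $X=e_\beta$, $Y=e_{-\gamma}$ and $g(X)g(Y)\neq0$. Then
$[X,Y]=0$. Pairing (\ref{obs}) with any $h\in\mathfrak t$ such that
$\beta(h)=\gamma(h)=0$ gives $(Z,h)=0$. So $Z$ is a combination of $h_\beta$ and
$h_\gamma$. As $\beta(Z)=\gamma(Z)=1$, we get $Z=\frac12(h_\beta+h_\gamma)$ and
$(Z,Z)=1$. But $Z$ is a minuscule coweight, and in the four cases $(Z,Z)$ equals
$n/2$, $n/4$, $4/3$ and $3/2$. All of these exceed $1$, a contradiction.

\smallskip
{\it Class 3.} The ideal $su(2)$ corresponds to the highest root $\omega$, and
$\fp_\CC$ is spanned by the $e_\beta$ with $\beta(h_\omega)=\pm1$. In all five
cases there is a long root $\beta$ with $\beta(h_\omega)=1$. Let $P$ be the
projection onto $su(2)_\CC$. Equation (\ref{obs}) is solvable for
$\varphi X=P[z,X]$ with any $z\in\fp_\CC$, and we take $z=e_\beta$.

Then $Q$ has weight $2\beta$, so $\eta$ and $\psi$ may be replaced by their
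components of this weight. Since $\beta$ is long, $2\beta$ is a difference of two
weights of $\mg_\CC$ only as $\beta-(-\beta)$. Therefore $\eta=0$ and
$\psi X=t\,(e_\beta,X)\,e_\beta$ for some $t\in\CC$.

Choose a root $\alpha$ of $\mk'$ with $(\alpha,\beta)>0$, and put $X=e_{-\beta}$,
$Y=e_{\alpha-\beta}$ in (\ref{obs}). The right side is $t$ times a nonzero
multiple of $e_\alpha$, while the left side lies in $su(2)_\CC$. So $t=0$, and $Q$
vanishes identically.

Now put $X=e_{-\beta}$ and $Y=e_{\omega-\beta}$. Then $\varphi X=\frac12h_\omega$
and $\varphi Y=E$, where $E=[e_\beta,Y]$ is a nonzero multiple of $e_\omega$.
Since $\omega-2\beta$ is not a root and $(\omega-\beta)(h_\beta)=-1$, we have
\[
[\varphi X,\varphi Y]=E,\qquad[\varphi X,Y]=\tfrac12Y,\qquad
[X,\varphi Y]=-[h_\beta,Y]=Y .
\]
Hence $Q(X,Y)=E-\frac32E\neq0$, a contradiction. \qed

\section{Further examples}

\subsection{Algebra $sl(n,\mathbb R)$ and the top in a quadratic potential}

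Here $K=SO(n)$, and $\theta l$ is the symmetric matrix with zero diagonal and with
entries $l_{ij}$ for $i<j$. Let $\delta=0$, let $(X,Y)=\frac12\tr XY$, and let the
$a_i$ be distinct. Linear combinations of the Hamiltonians (\ref{Hf}) for $W_\ep$
give, for every traceless diagonal $b$,
\[
H=\frac12\sum_{i<j}\frac{b_i-b_j}{a_i-a_j}\,\ell_{ij}^2
-\frac12\tr(s\,kbk^T)-\ep\sum_{i<j}l_{ij}\,(kbk^T)_{ij}.
\]
For $n=3$ and $\ep=0$ this is the asymmetric top in a quadratic potential
\cite{rs,bog}. By Theorem \ref{t3} it remains Liouville integrable with the last
term added, for all $s$ and generic $a$. By Theorem \ref{t4} this top has no
deformation of Tsiganov's type.

\subsection{Interacting $so(p,q)$ tops and the Kowalevski top}

Let $(k,r)\in SO(p)\times SO(q)$ be the coordinates and $(\ell,m)$ the body
momenta of the two tops. The upper right block of $\theta(\ell,m)$ is the
$p\times q$ matrix
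\[
\Theta(\ell,m)_{ij}=m_{ij}\ \ (i<j),\qquad
\Theta(\ell,m)_{ij}=-\ell_{ij}\ \ (i>j),\qquad \Theta(\ell,m)_{ii}=0 .
\]
If $A$ and $F$ are the blocks of $a$ and $s$, the Hamiltonian (\ref{H}) becomes
\begin{multline*}
H=\frac{1+\ep^2\delta^2}2\sum_{i<j}(\ell_{ij}^2+m_{ij}^2)\\
-\tr\Bigl[\bigl(F+\ep\,\Theta(k\ell k^T,rmr^T)\bigr)^T\,k\,
\bigl(A+\delta\,\Theta(\ell,m)\bigr)\,r^T\Bigr].
\end{multline*}

Let $\delta=0$ and $A_{ij}=\delta_{ij}$. Then $L$ is invariant under the right
action of the diagonal subgroup $SO(q)$. As in \cite{rs,ts}, we reduce by putting
$r=1$ and $m=-A^T\ell A$, and the spectral invariants descend to commuting
functions on $T^*SO(p)$. For $p=3$, $q=2$ and $l=k\ell k^T$ we obtain
\begin{multline*}
H=\tfrac12\bigl(\ell_{13}^2+\ell_{23}^2+2\ell_{12}^2\bigr)-F_1k_{11}-F_2k_{22}\\
+\ep\bigl(\ell_{12}k_{12}-l_{12}k_{21}-l_{13}k_{31}-l_{23}k_{32}\bigr).
\end{multline*}
This deforms the Kowalevski top in two fields by a term which, unlike that of
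\cite{st}, does not involve $F_1$ and $F_2$. The present $a$ is not generic, so
Theorem \ref{t3} does not apply. However, for $\ep=0$ and generic $F$ three of the
invariants are independent \cite{brs}. They are polynomial in $\ep$ by
(\ref{Lam}), so they stay independent for all but finitely many $\ep$.

\section{Summary}

The tops of Reyman and Semenov-Tian-Shansky admit Liouville integrable
two-parameter deformations for every real semisimple Lie algebra. The $R$-matrix
(\ref{r}) is defined by the Iwasawa decomposition alone. Tsiganov's $so(p,q)$
system belongs to a second such family and is Liouville integrable for generic
$a$ and $s$. The use of an associative algebra in his construction reflects a real
restriction: for real forms of complex simple Lie algebras, a term linear in the
potential occurs only in the three Grassmannian series.

We have not proved completeness for $\delta=0$ and special $a$, apart from the
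last example. Theorem \ref{t4} concerns only linear equivariant families and does
not list all factorizing subalgebras.

\end{document}
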